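# Derivation of a Nonlinear Onsager Principle for Hard Spheres at Any Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nonlinear relation between macroscopic flows and thermodynamic forces is derived from the Newtonian dynamics of hard spheres. The density is any fixed value below close packing, and the initial macrostate may be arbitrarily far from equilibrium. For bounded one-particle velocity observables, we prove that the two-time dynamical free energy has an initial rate of change, the thermodynamic limit being taken first, and we compute this rate. No Markov property, large deviation principle or smoothness is assumed of the dynamics. For isotropic observables, the rate is the large deviation Hamiltonian of the Boltzmann equation multiplied by a factor determined by the equilibrium pressure. The initial flow is then the gradient of an explicit dissipation potential, its fluctuations obey a large deviation principle of Onsager–Machlup form, and the entropy production is strictly positive away from equilibrium. For general observables the dissipation potential depends also on the equilibrium distribution of contact directions. The fraction of fast particles is treated as an example.

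## 1. Introduction

An isolated system prepared in an improbable macrostate usually begins at once to move toward more probable ones. Near equilibrium this motion is described by the Onsager principle [1]: the flows are linear in the thermodynamic forces, with a symmetric, positive semidefinite matrix of coefficients. A derivation from mechanics should explain why the flows exist, determine the coefficients, and say what replaces the linear law when the forces are large.

La Cour and Schieve [2] approached this problem through a dynamical free energy, the joint cumulant generating function of the observables at two times. They derived the linear law for the initial flow without introducing a mesoscopic time scale. Their result is restricted to small forces. It also assumes that the dynamical free energy exists and is differentiable, and that the predicted macrostate is analytic in time and force. Their example is a collisionless gas.

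In this paper we remove the restriction to small forces and, for a strongly interacting Hamiltonian system, the regularity assumptions as well. The system consists of hard spheres at any density below close packing. We determine the initial flow and the probabilities of its large fluctuations.

Two observations make this possible. The first is that energy conservation and the hard core limit the number of particles which can take part in anything but an isolated binary collision during a short time. The second is that, once the velocities are integrated out, an exponential weight on the binary collisions acts like a small deformation of the hard core. The dynamical free energy is thereby reduced to an equilibrium free energy. Neither step uses decay of correlations, so phase transitions are no obstacle.

Section 2 reviews earlier work. Section 3 derives the general form of the nonlinear relations and states the main theorem. Its proof occupies Sec. 4, on the equilibrium statistics of near contacts, and Sec. 5, on the dynamics. In Sec. 6 we obtain the Onsager matrix and the entropy production rate. An example is worked out in Sec. 7, and Sec. 8 discusses the scope of the results.

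## 2. Nonequilibrium Thermodynamics

Let $S(a)$ be the entropy of a macrostate $a$. The force $X$ is the gradient of $S$, written as a row vector, and the flow $J$ is the rate of change of $a$. Onsager's law $J=LX^{\mathsf T}$, with $L$ symmetric and positive semidefinite, may be written

$$J=\nabla\Theta(X),\tag{1}$$

where $\Theta(\xi)=\frac12\xi L\xi^{\mathsf T}$. By a nonlinear Onsager principle we mean Eq. (1) with a *dissipation potential* $\Theta$ which is even, convex and zero at the origin, and which may depend on the macrostate. As in the theory of Onsager and Machlup [3], the same function should govern the fluctuations of the flow. This last requirement makes $\Theta$ unique.

Mielke, Peletier and Renger [4,5] obtained such a principle for sequences of reversible Markov processes. They assume a large deviation principle (LDP) on path space whose action is local in time. They then show that reversibility gives a symmetry of the associated Hamiltonian, from which $\Theta$ is constructed. This theory has been extended to dynamics with a nondissipative part and to driven systems [6–8]. The construction of $\Theta$ in Sec. 3.2 is theirs. In our setting, however, there is no Markov process of macrostates to start from, and the existence of the Hamiltonian is the main thing to be proved.

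For dilute gases, the Hamiltonian was found by Rezakhanlou [9] in a stochastic model. Bouchet [10] derived it formally for the Boltzmann equation and described the resulting gradient structure. Bodineau, Gallagher, Saint-Raymond and Simonella [11,12] established it for deterministic hard spheres over a short kinetic time. Their theorems, like the long-time derivation of the Boltzmann equation by Deng, Hani and Ma [13], concern the Boltzmann–Grad limit, in which the volume fraction tends to zero. We keep the volume fraction fixed and, following [2], study the initial flow.

For dense hard spheres, kinetic theory has long held that the Enskog description is exact for mean values at the initial instant; see Lebowitz, Percus and Sykes [14] and van Beijeren and Ernst [15]. The relation between collision rate and pressure is also classical [16]. Our mean flow agrees with these predictions. A calculation of mean values does not, however, control exponential moments when the number of particles $n$ tends to infinity before the time $t$ tends to zero. There are then of order $nt$ collisions, and exponentially rare configurations, containing dense or very hot regions, could contribute.

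Finally, we borrow two ideas. The decomposition of short-time motion into independent clusters goes back to Sinai [17]. The replacement of a thin potential shell by an effective diameter is familiar from the perturbation theory of Barker and Henderson [18]. Poisson-type large deviations for rare clusters have also been proved for sparse, independently moving particles [19], whereas our clusters lie in a dense interacting medium.

## 3. Onsager Nonlinear Relations

### 3.1 Large Deviation Setting

We use the setting of [2], with scale $n$. A group of maps $\Phi_{n,t}$ preserves an *a priori* probability measure $P_n$, with expectation $\langle\cdot\rangle$. The observable $G_n$ is a column vector in $\mathbb R^d$ with finite exponential moments, and $G_{n,t}=G_n\circ\Phi_{n,t}$. For row vectors $\lambda$ and $\nu$, the finite-size dynamical free energy is

$$\Psi_{n,t}(\lambda,\nu)=n^{-1}\log\langle e^{n[\lambda G_n+\nu G_{n,t}]}\rangle .$$

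Suppose that the equilibrium free energy $\Psi(\lambda)=\lim_n\Psi_{n,t}(\lambda,0)$ is finite, differentiable and strictly convex, and let $-S$ be its Legendre transform. Fix any $\lambda$. The initial macrostate is $a_0=\nabla\Psi(\lambda)$, and the force is $X=-\lambda$.

The macrostate may be prepared in two ways. The canonical preparation is $P_{n,\lambda}\propto e^{n\lambda G_n}P_n$, with expectation $\langle\cdot\rangle_\lambda$. The conditional preparation is $P_n(\,\cdot\mid E_n)$, where $E_n=\{|G_n-a_0|\le\varepsilon_n\}$ and $\varepsilon_n\to0$ slowly enough that $P_{n,\lambda}(E_n)\to1$. Since $n\lambda G_n$ varies by $o(n)$ on $E_n$,

$$\frac{dP_n(\,\cdot\mid E_n)}{dP_{n,\lambda}}=1_{E_n}\,e^{o(n)}\tag{2}$$

uniformly. We write $Q_n$ for either preparation.

Throughout, $\overline{\mathrm{Lim}}$ stands for $\limsup_{t\downarrow0}\limsup_{n\to\infty}$, and $\underline{\mathrm{Lim}}$ for the corresponding lower limit. When the two agree we write $\mathrm{Lim}$. The observed flow is $J_{n,t}=(G_{n,t}-G_n)/t$, and its generating function is

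$$H(\nu)=\overline{\mathrm{Lim}}\;\frac1{nt}\log\langle e^{nt\,\nu J_{n,t}}\rangle_\lambda
=\overline{\mathrm{Lim}}\;\frac{\Psi_{n,t}(\lambda-\nu,\nu)-\Psi_{n,0}(\lambda-\nu,\nu)}{t}.\tag{3}$$

### 3.2 Time Reversal Invariance

Suppose that a map $R_n$ preserves $P_n$ and $G_n$ and satisfies $R_n\circ\Phi_{n,t}=\Phi_{n,-t}\circ R_n$. Suppose also that $H<\infty$ everywhere. Then $H$ is convex and $H(0)=0$. It is finite, because $H(\nu)\ge-H(-\nu)$.

Applying $R_n$ and then $\Phi_{n,t}$ shows that $(G_n,G_{n,t})$, $(G_n,G_{n,-t})$ and $(G_{n,t},G_n)$ have the same law under $P_n$. Thus $\Psi_{n,t}$ is symmetric in its arguments, and $H(\nu)=H(\lambda-\nu)$. The function

$$\Theta(\xi)=2\left[H\!\left(\tfrac{\lambda+\xi}2\right)-H\!\left(\tfrac\lambda2\right)\right]\tag{4}$$

is therefore even, convex and zero at the origin, and so nonnegative. Since $H(\nu)=\frac12[\Theta(X+2\nu)-\Theta(X)]$, the Legendre transform of $H$ is

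$$\mathcal L(j)=\tfrac12\left[\Theta^*(j)+\Theta(X)-Xj\right],\tag{5}$$

where $\Theta^*$ is the Legendre transform of $\Theta$.

For every closed set $\mathcal F$ we then have

$$\overline{\mathrm{Lim}}\;(nt)^{-1}\log Q_n(J_{n,t}\in\mathcal F)\le-\inf_{\mathcal F}\mathcal L.\tag{6}$$

If the generating function under $Q_n$ converges to $H$ in the sense of $\mathrm{Lim}$, and $H$ is differentiable, then for every open set $\mathcal O$ we also have

$$\underline{\mathrm{Lim}}\;(nt)^{-1}\log Q_n(J_{n,t}\in\mathcal O)\ge-\inf_{\mathcal O}\mathcal L.\tag{7}$$

To prove (6), choose $t_k\to0$ and $n_k$, with $n_kt_k\to\infty$, along which the left side is attained. By (2), the $n_k$ may be taken so large that the upper limit of the generating functions is at most $H(\nu)$ for every rational $\nu$. Convexity extends this to all $\nu$, and the upper bound in the Gärtner–Ellis theorem [20] applies at speed $n_kt_k$. The same diagonal choice, with convergent generating functions, gives (7).

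The function $\mathcal L$ has compact level sets and vanishes exactly on the subdifferential $\partial\Theta(X)$. By (6), the observed flow therefore concentrates on the solutions of

$$J\in\partial\Theta(X),\tag{8}$$

which is Eq. (1) when $\Theta$ is differentiable. If the macroscopic map $\psi_t(a_0)$ of [2] exists as the limit in probability of $G_{n,t}$, then every limit point of $[\psi_t(a_0)-a_0]/t$ satisfies (8).

### 3.3 Hard Spheres

Consider $n$ spheres of unit mass and diameter on a cubic torus of dimension $D\ge2$ and volume $V=n/\rho$. The density satisfies $0<\rho<\rho_{\rm cp}$, where $\rho_{\rm cp}$ is the close-packing density. The spheres move freely and collide elastically. A collision with unit normal $\omega$ changes the velocities $v,v_*$ to

$$v'=v-[(v-v_*)\cdot\omega]\,\omega,\qquad v_*'=v_*+[(v-v_*)\cdot\omega]\,\omega .$$

Under $P_n$ the positions are uniform among nonoverlapping configurations, and the velocities are independent with the standard Gaussian density $M$. The flow is defined almost everywhere and preserves $P_n$ [21].

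Let $g:\mathbb R^D\to\mathbb R^d$ be bounded and measurable, and put

$$G_n=n^{-1}\sum_i g(v_i).$$

We discard redundant components, so that no nonzero combination $\xi g$ is constant almost everywhere. Then $\Psi(\lambda)=\log\int Me^{\lambda g}\,dv$ has a positive definite Hessian. Under $P_{n,\lambda}$ the positions keep their law, and the velocities are independent with density $f=Me^{\lambda g-\Psi(\lambda)}$. For the conditional preparation we take any $\varepsilon_n\to0$ with $\sqrt n\,\varepsilon_n\to\infty$. The map $(x_i,v_i)\mapsto(-x_i,v_i)$ reverses the flow and preserves $P_n$ and $G_n$. It serves as $R_n$ whatever the parity of $g$.

Write $f_*=f(v_*)$, $f'=f(v')$, and so on, and let $\Delta g=g'+g'_*-g-g_*$. For a probability measure $\kappa$ on the unit sphere, define

$$d\beta_\kappa=[(v-v_*)\cdot\omega]_+\,dv\,dv_*\,\kappa(d\omega).$$

When $\kappa$ is uniform we write simply $d\beta$. Let $p$ and $z$ be the equilibrium pressure and activity at density $\rho$ and unit temperature, and put

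$$\gamma=D\left(\frac p\rho-1\right).$$

Our main result is the following.

**Theorem.** *Let $D\ge2$ and $0<\rho<\rho_{\rm cp}$. Then $\gamma>0$. There is a nonempty, weakly compact, convex set $\mathcal K$ of even probability measures on the unit sphere, depending only on $D$ and $\rho$, such that for all $g$, $\lambda$ and $\nu$, and for both preparations,*

$$\mathrm{Lim}\;\frac1{nt}\log\int e^{n\nu(G_{n,t}-G_n)}\,dQ_n
=H(\nu)=\gamma\max_{\kappa\in\mathcal K}\int ff_*\,(e^{\nu\Delta g}-1)\,d\beta_\kappa .\tag{9}$$

*In particular, (6) and (8) hold. Suppose further that either*

*(i) $g(v)$ depends only on $|v|$, or*

*(ii) every translation-invariant hard-sphere Gibbs measure at activity $z$ is rotation invariant.*

*Then the maximum in (9) may be replaced by the integral against $d\beta$. The flow satisfies the full LDP (6)–(7) and the nonlinear Onsager principle (1), with*

$$\Theta(\xi)=2\gamma\int\sqrt{ff_*f'f'_*}\,\left[\cosh\!\left(\tfrac12\xi\Delta g\right)-1\right]d\beta .\tag{10}$$

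Case (i) places no restriction on the density. Case (ii) places no further restriction on $g$, and it holds at least for volume fractions below $2^{-D}e/(1+e)$.

## 4. Near Contacts at Equilibrium

In this section and the next, $C$ denotes constants independent of $n$ and $t$, and $\|\cdot\|$ is the supremum norm. The symbols $o(n)$ and $o_n(1)$ refer to $n\to\infty$ with everything else fixed. The time $t$ is small, and

$$\delta=t^{2/3}.$$

### 4.1 Equilibrium Estimates

Fix $\epsilon\in(0,\frac1{10})$ and $\rho_1>\rho$ with $\rho_1(1+\epsilon)^D<\rho_{\rm cp}$. By an *exclusion rule* we mean a translation-invariant, measurable list of forbidden pairs and triples of points, each of diameter at most 3. The rule must forbid every pair at distance at most $1-\epsilon$, and allow every configuration whose distances all exceed $1+\epsilon$. Let $Z_k$ be the volume of the allowed $k$-particle configurations on the torus, divided by $k!$.

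We use two standard results.

* For any such rule, $V^{-1}\log Z_k$ converges to a finite concave function $s(\varrho)$ when $k/V$ tends to a value $\varrho$ below the maximal density of the rule. Moreover, $V^{-1}\log\sum_k y^kZ_k\to\sup_\varrho[s(\varrho)+\varrho\log y]$ for $y>0$. This is the thermodynamic limit for stable, tempered interactions [22, Ch. 3]. The periodic case follows by comparison with cubes of sides $V^{1/D}-3$ and $V^{1/D}$.
* For ordinary hard spheres this function, denoted $s_0$, is differentiable on $(0,\rho_{\rm cp})$. Equivalently, the pressure $p=s_0-\rho s_0'$ is continuous in the density [23]. The activity is $z=e^{-s_0'(\rho)}$.

If $-\log y$ is a supergradient of $s$ at $\rho$, the first result gives $\sum_ky^kZ_k=y^nZ_ne^{o(n)}$. By concavity, $-\log y\ge[s(\rho_1)-s(\rho)]/(\rho_1-\rho)$. Comparison with spheres of diameter $1+\epsilon$ and with the ideal gas bounds this quotient below. Hence there is a constant $\zeta$, the same for all rules, such that

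$$Z_{n-j}\le\zeta^jZ_n\,e^{o(n)}\qquad\text{uniformly in }0\le j\le n.\tag{11}$$

This inequality controls rare local patterns. Let $\mathcal A$ be a measurable family of nonempty finite sets of points $(x,v)$. Let $N_{\mathcal A}$ be the largest number of disjoint members of $\mathcal A$ contained in the hard-sphere microstate. Then, for $\theta>0$,

$$\langle e^{\theta N_{\mathcal A}}\rangle_\lambda\le\exp\left[e^\theta m(\mathcal A)+o(n)\right],\qquad
m(\mathcal A)=\sum_{k\ge1}\frac{\zeta^k}{k!}\int1_{\mathcal A}\prod_{i=1}^kf(v_i)\,dx_i\,dv_i.\tag{12}$$

To see this, note that the $k$-point correlation function of the positions is at most $Z_{n-k}/Z_n$. By (11), the expected number of unordered families of $j$ disjoint members of $\mathcal A$ is at most $e^{o(n)}m(\mathcal A)^j/j!$. The number of such families is at least $\binom{N_{\mathcal A}}j$. Multiplying by $(e^\theta-1)^j$ and summing over $j$ gives (12).

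### 4.2 Isolated Dimers

Consider labeled configurations in which all distances exceed $1-\delta$. Two particles are *close* if their distance is at most $1+\delta$. A *dimer* is a close pair neither member of which is close to a third particle. For a dimer with labels $i<j$, write

$$x_j=x_i+(1+r)\,\omega,\qquad|\omega|=1,\quad-\delta<r\le\delta .$$

The *collapsed* configuration is obtained by setting $r=0$ in every dimer. A dimer is *isolated* if, in the collapsed configuration, both its members are farther than $1+3\delta$ from all other particles. A *triad* is a set of three particles connected by steps of length at most $1+5\delta$.

Collapsing moves no particle by more than $\delta$. This has two consequences.

**(a)** A close pair which is not an isolated dimer belongs to a triad.

**(b)** The gaps $r$ of the isolated dimers may be changed arbitrarily within $(-\delta,\delta]$ without changing the set of isolated dimers.

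For (b), observe that after such a change the members of these dimers are still farther than $1+\delta$ from all particles but their partners. The close pairs and the collapsed configuration are therefore unchanged.

By (b), once the set of isolated dimers and all other coordinates are fixed, Lebesgue measure in the gaps is the product of the measures $(1+r)^{D-1}dr$ on $(-\delta,\delta]$. In particular, under $P_n$ these gaps are conditionally independent, with density proportional to $(1+r)^{D-1}$ on $(0,\delta]$.

For a bounded measurable function $q$ on the sphere, define

$$\Lambda_{n,t}(q)=n^{-1}\log\Big\langle\exp\sum_{\text{isolated dimers}}q(\omega)\Big\rangle .$$

This functional is convex and vanishes at zero. Nonoverlapping close pairs have $m(\mathcal A)\le C\delta n$. Hence (12) gives $\Lambda_{n,t}(q)\le C\delta+o_n(1)$ for $\|q\|\le2$, and $\Lambda_{n,t}(q)\ge-\Lambda_{n,t}(-q)$ gives the corresponding lower bound. By convexity,

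$$|\Lambda_{n,t}(q)-\Lambda_{n,t}(\tilde q)|\le[C\delta+o_n(1)]\,\|q-\tilde q\|\qquad(\|q\|,\|\tilde q\|\le1).\tag{13}$$

### 4.3 Deformation of the Hard Core

Let $h$ be a continuous even function on the sphere, with $\|h\|<\epsilon$. The *rule $h$* requires two particles whose separation has direction $\omega$ to be farther apart than $1-h(\omega)$. Its excess free energy is

$$F(h)=\lim_{n\to\infty}n^{-1}\log\left[Z_n(h)/Z_n(0)\right].$$

We claim that, uniformly for $h$ in any bounded set of continuous even functions,

$$\limsup_{n\to\infty}\left|\Lambda_{n,t}(t^{1/3}h)-F(th)\right|\le Ct^{4/3}.\tag{14}$$

Take $t$ so small that $t\|h\|<\delta$ and $5\delta<\epsilon$. Let $\Omega$ be the set of configurations in which each isolated dimer has $r>-th(\omega)$, while all other pairs are farther apart than 1. Integrating over the gaps by means of (b) gives

$$\frac{\operatorname{vol}\Omega}{n!\,Z_n(0)}=e^{n\Lambda_{n,t}(q_h)},\qquad
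e^{q_h(\omega)}=\frac{\int_{-th(\omega)}^\delta(1+r)^{D-1}dr}{\int_0^\delta(1+r)^{D-1}dr}.\tag{15}$$

Let $\Omega'$ be the set of configurations allowed by the rule $th$. We compare both sets with the stricter exclusion rule which imposes the rule $th$ and also forbids triads. Denote its partition functions by $Z_k^\circ$.

By (a), every configuration allowed by the stricter rule lies in both $\Omega$ and $\Omega'$. Conversely, take a configuration in either set, join particles at distance at most $1+5\delta$, and delete all components having three or more particles. By (a) again, what remains is allowed by the stricter rule.

Each deleted component has a spanning tree whose edges have lengths in $(1-\delta,1+5\delta]$. The volume of such $k$-particle components, divided by $k!$, is therefore at most $c_k=Vk^{k-2}(C\delta)^{k-1}/k!$. Both $\operatorname{vol}\Omega/n!$ and $\operatorname{vol}\Omega'/n!$ thus lie between $Z_n^\circ$ and

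$$\sum_{l\ge0}\frac1{l!}\sum_{k_1,\dots,k_l\ge3}c_{k_1}\cdots c_{k_l}\,Z^\circ_{n-k_1-\dots-k_l}
\le Z_n^\circ\exp\Big[\sum_{k\ge3}\zeta^kc_k+o(n)\Big]
\le Z_n^\circ\,e^{C\delta^2n+o(n)}.$$

Here $Z^\circ_k=0$ for $k<0$, and we have applied (11) to the stricter rule. It follows that $|\Lambda_{n,t}(q_h)-F(th)|\le C\delta^2+o_n(1)$. From (15), $q_h=t^{1/3}h+O(t^{2/3})$. The estimate (13) now gives (14).

### 4.4 Contact Distributions

We next show that the one-sided derivative

$$\Gamma(h)=\lim_{t\downarrow0}F(th)/t\tag{16}$$

exists for every continuous even $h$.

For constant $h$ this follows by scaling. Spheres of diameter $\sigma$ have $s(\rho)=\rho D\log\sigma+\sigma^{-D}s_0(\rho\sigma^D)$, whose derivative at $\sigma=1$ is $-D(p-\rho)$. Hence $\Gamma(c)=\gamma c$ for constants $c$ of either sign. Since $F$ is increasing in $h$, the quotient in (16) is bounded for every $h$.

For $\theta\in[\frac12,1]$, convexity of $\Lambda_{n,t}$ and (14), applied to $h$ and $\theta h$, give $F(\theta th)\le\theta F(th)+Ct^{4/3}$. Divide by $\theta t$ and iterate by successive halvings. The errors form a geometric series, so

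$$F(t'h)/t'\le F(th)/t+Ct^{1/3}\qquad(0<t'<t).$$

The upper limit in (16) is therefore no greater than the lower limit.

The functional $\Gamma$ is increasing and positively homogeneous, and it is convex by (14). By the Hahn–Banach theorem, it is the maximum of the linear functionals which it dominates. Each of these is positive and takes the value $\gamma$ on the constant 1. The Riesz theorem then gives

$$\Gamma(h)=\gamma\max_{\kappa\in\mathcal K}\int h\,d\kappa\tag{17}$$

for a nonempty, weakly compact, convex set $\mathcal K$ of even probability measures. In particular, $|\Gamma(h)-\Gamma(\tilde h)|\le\gamma\|h-\tilde h\|$.

### 4.5 Isotropy

It remains to show that $\gamma>0$ and that, under condition (ii), $\mathcal K$ contains only the uniform measure. Put $\Xi(h)=\sum_kz^kZ_k(h)$. Since $\Xi(0)=z^nZ_n(0)e^{o(n)}$,

$$F(th)\le\liminf_{n\to\infty}n^{-1}\log\left[\Xi(th)/\Xi(0)\right].\tag{18}$$

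At fixed $V$, the first-order change of $\Xi(\tau h)$ with $\tau$ comes from configurations having one pair in the shell swept out by the core. Those with two such pairs have a volume of second order. Therefore

$$\frac d{d\tau}\log\Xi(\tau h)=\frac{z^2V}2\int h(\omega)\,[1-\tau h(\omega)]^{D-1}\,\pi_{n,\tau}(\omega)\,d\omega .\tag{19}$$

Here $d\omega$ is surface measure. The factor $\pi_{n,\tau}(\omega)$ is the grand canonical probability, under the rule $\tau h$, that no particle excludes either of the points $0$ and $[1-\tau h(\omega)]\omega$.

By (16), (18) and (19), there are sequences $n_k\to\infty$ and $\tau_k\to0$ with

$$\Gamma(h)\le\liminf_{k\to\infty}\frac{z^2}{2\rho}\int h\,\pi_{n_k,\tau_k}\,d\omega .$$

The periodic extensions of these grand canonical measures are tight, because of the hard core. A subsequence converges weakly to a translation-invariant point process $\mu$. Under $\mu$ a given spherical surface almost surely contains no particle, so the exclusion indicators pass to the limit.

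Each approximating measure satisfies the Nguyen–Zessin equation: its conditional intensity at a point is $z$ if that point is not excluded, and zero otherwise. This equation passes to the limit as well, and it characterizes $\mu$ as a hard-sphere Gibbs measure at activity $z$ [24]. Thus, for some such $\mu$,

$$\Gamma(h)\le\frac{z^2}{2\rho}\int h\,\pi_\mu\,d\omega,\tag{20}$$

where $\pi_\mu(\omega)$ is the probability that no particle lies within distance 1 of $0$ or of $\omega$.

Let $b$ be the volume of the unit ball. The Gibbs property gives $\pi_\mu\ge e^{-2zb}$, so (20) with $h=-1$ shows that $\gamma>0$. Under condition (ii), $\pi_\mu$ is constant. Then $\Gamma(\pm h)\le0$ whenever $h$ has zero mean, and (17) forces every $\kappa\in\mathcal K$ to be uniform.

Michelen and Perkins [25] proved that the Gibbs measure is unique, and hence rotation invariant, when $zb<e$. The elementary bound $Z_{k+1}/Z_k\ge(V-kb)/(k+1)$ gives $z\le\rho/(1-\rho b)$ for $\rho b<1$. Condition (ii) therefore holds when $\rho b<e/(1+e)$. Since the volume fraction is $2^{-D}\rho b$, this is the range quoted in Sec. 3.3.

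## 5. Dynamical Free Energy

Put $\varphi=\nu g$, so that the exponent in (9) is

$$W=\sum_i\left[\varphi(v_i(t))-\varphi(v_i(0))\right].$$

For each isolated dimer of the initial configuration, let $u$ be the change in $\varphi(v_i)+\varphi(v_j)$ which would occur during $[0,t]$ if its two spheres moved alone in $\mathbb R^D$. Let $U$ be the sum of these quantities. We first compare $W$ with $U$ and then compute the exponential moments of $U$.

### 5.1 Reduction to Binary Collisions

For every $\theta>0$ and all sufficiently small $t$,

$$\langle e^{\theta|W-U|}\rangle_\lambda\le\exp\left[C_\theta\,t^{6/5}n+o(n)\right].\tag{21}$$

To prove this, put $\eta=t^{2/5}$, and take $t$ so small that $5\delta\le2\eta\le1$. Join two particles if their initial distance is at most $1+2\eta$, and call the components of this graph *clusters*. The hard core bounds the degree of the graph by $5^D$.

Let $\mathcal A$ consist of the following nonoverlapping patterns: single particles with speed greater than $\delta/(3t)$, triads, and connected sets of four particles in this graph. Since $f\le CM$, there is a $c>0$ such that

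$$m(\mathcal A)\le Cn\left[\exp(-ct^{-2/3})+\delta^2+\eta^3\right]\le Ct^{6/5}n.\tag{22}$$

Call a cluster *regular* if it initially contains no member of $\mathcal A$ and none of its particles collides with a particle of another cluster during $[0,t]$. A regular cluster has at most three particles and conserves its own energy. Its relative speeds therefore stay below $\delta/t$, and only a close pair can collide. Since it contains no triad, it has at most one close pair, and by (a) that pair is an isolated dimer. A regular cluster thus contributes equally to $W$ and $U$. Consequently, $|W-U|$ is at most $4\|\varphi\|$ times the number of particles in irregular clusters.

Consider first the clusters which contain a member of $\mathcal A$. Choose a maximal disjoint family of members of $\mathcal A$ in the microstate. Every member present meets this family. In a cluster of four or more particles, each particle belongs to a connected set of four. In a smaller cluster, all graph distances are at most two. Each particle under consideration is therefore within graph distance three of the family, and there are at most $CN_{\mathcal A}$ of them.

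Each remaining irregular cluster has at most three particles, one of which collides with a particle of another cluster. Let $\ell_i$ be the length of the actual path of particle $i$ during $[0,t]$. Two particles with path lengths at most $\eta$ can collide only if they belong to the same cluster. Every collision between clusters thus involves a particle with $\ell_i>\eta$.

A partner of this particle whose own path length is at most $\eta$ must start within distance 2 of its path. By the hard-core condition at time zero, there are at most $C(1+\ell_i)$ such partners. The number of particles taking part in collisions between clusters is therefore at most

$$C\sum_{i:\,\ell_i>\eta}(1+\ell_i)\le\frac{2C}{\eta^2}\sum_i\ell_i^2\le\frac{2Ct^2}{\eta^2}\sum_i|v_i(0)|^2 .$$

The last step uses $\ell_i^2\le t\int_0^t|v_i(\tau)|^2d\tau$ and conservation of the total energy. Since $t^2/\eta^2=t^{6/5}$, we have obtained the pathwise bound

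$$|W-U|\le C\Big[N_{\mathcal A}+t^{6/5}\sum_i|v_i(0)|^2\Big].$$

The Cauchy–Schwarz inequality, (12), (22) and the Gaussian tail of $f$ now give (21).

### 5.2 The Effective Core

Define

$$h_\nu(\omega)=\iint ff_*\,(e^{\nu\Delta g}-1)\,[(v-v_*)\cdot\omega]_+\,dv\,dv_* .$$

We shall show that $h_\nu$ is continuous and even, and that

$$\mathrm{Lim}\;(nt)^{-1}\log\langle e^U\rangle_\lambda=\Gamma(h_\nu).\tag{23}$$

Let $\bar v=(v+v_*)/2$ and $w=v-v_*$. A collision with normal $\omega$ preserves $\bar v$ and changes $w$ to $w'=w-2(w\cdot\omega)\omega$. Regard $w'$ for the moment as an independent variable, the outgoing velocities being $\bar v\pm w'/2$, and put

$$\mathcal E(w,w')=\int ff_*\,(e^{\nu\Delta g}-1)\,d\bar v .$$

Then $|\mathcal E|\le Ce^{-|w|^2/4}$. Translation of a bounded measurable function is continuous in $L^1_{\rm loc}$, so $\mathcal E$ is continuous in $w'$. Hence $h_\nu(\omega)=\int\mathcal E(w,w')\,(w\cdot\omega)_+\,dw$ is continuous. Exchanging the two particles shows that it is even.

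By (b), the gaps and velocities of different isolated dimers are independent when the other coordinates are given. Thus

$$\langle e^U\rangle_\lambda=e^{n\Lambda_{n,t}(q_t)},$$

where $e^{q_t(\omega)}$ is the mean of $e^u$ for one dimer of direction $\omega$. Writing its gap as $r=ty$, we find

$$t^{-1/3}\left(e^{q_t(\omega)}-1\right)=\int dw\int_0^{\delta/t}dy\;[1+O(\delta)]\,\chi\,\mathcal E(w,w').\tag{24}$$

Here $\chi$ indicates that the relative position $(1+ty)\omega-\tau w$ reaches the unit sphere for some $\tau\in[0,t]$, and $w'$ is computed with the normal at that collision.

A collision requires $y\le|w|$, so the integrand has an integrable majorant independent of $t$ and $\omega$. Let $t\to0$ while the direction tends to some $\omega$. If $y>(w\cdot\omega)_+$, there is eventually no collision. If $0<y<w\cdot\omega$, there is eventually a collision, and its normal tends to $\omega$. By dominated convergence, (24) tends to $h_\nu(\omega)$. As the sphere is compact, it follows that

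$$\|q_t-t^{1/3}h_\nu\|=o(t^{1/3}).$$

By (13) and (14), the upper and lower limits in $n$ of $\Lambda_{n,t}(q_t)$ are both $F(th_\nu)+o(t)$. Together with (16), this proves (23).

### 5.3 Conditioning on the Initial Macrostate

Equation (23) also holds for the conditional preparation. The upper bound follows from (2). For the lower bound it suffices, by (2), to show that

$$\langle e^U1_{E_n}\rangle_\lambda\ge e^{-C\delta^2n-o(n)}\langle e^U\rangle_\lambda ,\tag{25}$$

since $\delta^2=o(t)$.

Let $k$ be the number of isolated dimers, so that $|U|\le4\|\varphi\|k$. By (12), there is a constant $A$ such that $\langle e^U1_{k>A\delta n}\rangle_\lambda\le e^{-\delta n}$ for large $n$. By (23), $\langle e^U\rangle_\lambda\ge e^{-Ctn}$. Since $t/\delta\to0$, the event $k\le A\delta n$ carries at least half of $\langle e^U\rangle_\lambda$.

On this event, condition on all positions and on the velocities in the isolated dimers. This fixes $U$. The event $E_n$ then occurs if the mean of $g$ over the other $n-2k$ particles lies within $\varepsilon_n$ of

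$$a'=\frac1{n-2k}\Big[na_0-\sum_{i\text{ in an isolated dimer}}g(v_i)\Big]=a_0+O(\delta).$$

By the inverse function theorem, $a'=\nabla\Psi(\lambda')$ with $\lambda'=\lambda+O(\delta)$. If these $n-2k$ velocities are sampled with parameter $\lambda'$, the required event has probability at least $\frac12$ for large $n$, by Chebyshev's inequality. On that event, the likelihood ratio of $\lambda$ to $\lambda'$ is at least $\exp[-Cn(\delta^2+\delta\varepsilon_n)]$. This proves (25).

### 5.4 Completion of the Proof

Let $\langle\cdot\rangle_Q$ denote expectation under either preparation. For conjugate exponents $\theta,\theta'>1$, Hölder's inequality gives

$$\langle e^W\rangle_Q\le\langle e^{\theta U}\rangle_Q^{1/\theta}\,\langle e^{\theta'|W-U|}\rangle_Q^{1/\theta'},\qquad
\langle e^{U/\theta}\rangle_Q\le\langle e^W\rangle_Q^{1/\theta}\,\langle e^{\theta'|W-U|/\theta}\rangle_Q^{1/\theta'}.$$

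By (2) and (21), the factors containing $|W-U|$ do not contribute on the scale $nt$. Since $U$ is linear in $\nu$, the upper and lower limits of $(nt)^{-1}\log\langle e^W\rangle_Q$ lie between $\theta\,\Gamma(h_{\nu/\theta})$ and $\theta^{-1}\Gamma(h_{\theta\nu})$. Letting $\theta\downarrow1$ and using (17) proves (9).

In case (i), $h_\nu$ is constant by rotation invariance. In case (ii), $\mathcal K$ contains only the uniform measure. In both cases, then,

$$H(\nu)=\gamma\int ff_*\,(e^{\nu\Delta g}-1)\,d\beta .$$

This function is smooth, so (7) holds.

Conservation of energy gives $f'f'_*=ff_*e^{\lambda\Delta g}$. The involution $(v,v_*,\omega)\mapsto(v',v'_*,-\omega)$ preserves $d\beta$ and reverses the sign of $\Delta g$. Averaging the integrand over this involution yields

$$H(\nu)=\gamma\int\sqrt{ff_*f'f'_*}\,\left[\cosh\!\left((\nu-\tfrac12\lambda)\Delta g\right)-\cosh\!\left(\tfrac12\lambda\Delta g\right)\right]d\beta .$$

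Substitution in (4) gives (10), and the theorem is proved. ∎

## 6. Onsager Matrix

### 6.1 Reciprocity Far from Equilibrium

Assume (i) or (ii). Differentiating (10) at $\xi=X$ gives the initial flow,

$$J=\gamma\int\sqrt{ff_*f'f'_*}\,\sinh\!\left(\tfrac12X\Delta g\right)\Delta g\,d\beta .$$

Because $X\Delta g=\log(ff_*)-\log(f'f'_*)$, this may be written, for forces of any size, as

$$J=L(a_0)\,X^{\mathsf T},\qquad
L(a_0)=\frac\gamma2\int\frac{ff_*-f'f'_*}{\log(ff_*)-\log(f'f'_*)}\;\Delta g\,\Delta g^{\mathsf T}\,d\beta .\tag{26}$$

The quotient is extended by continuity where its denominator vanishes. It is the logarithmic mean which appears in Erbar's gradient flow formulation of the Boltzmann equation [26].

The matrix $L(a_0)$ is evidently symmetric, and it is positive definite. Indeed, $\xi L(a_0)\xi^{\mathsf T}=0$ implies that $\xi g$ is a collision invariant. It is then almost everywhere a linear combination of $1$, the components of $v$, and $|v|^2$ [21]. Being bounded, it is constant, so $\xi=0$.

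Near the equilibrium macrostate $a_*=\nabla\Psi(0)$, Eq. (26) reduces to the linear law of [2],

$$J=L(a_*)X^{\mathsf T}+O(|X|^2),\qquad
L(a_*)=\frac D2\left(\frac p\rho-1\right)\int MM_*\,\Delta g\,\Delta g^{\mathsf T}\,d\beta .$$

This matrix is one half of the Hessian of $H$ at $\lambda=\nu=0$, which is a large deviation form of the Green–Kubo relation.

### 6.2 Entropy Production Rate

Since $S$ is smooth near $a_0$, the observed entropy production $[S(G_{n,t})-S(G_n)]/t$ concentrates, in the same double limit, on the values $XJ$ with $J\in\partial\Theta(X)$. Each such $J$ is a zero of (5), so

$$XJ=\Theta(X)+\Theta^*(J)\ge0 .$$

This holds for every density and every bounded $g$. Under (i) or (ii) the value is unique and equals $XL(a_0)X^{\mathsf T}$, which is strictly positive unless $a_0=a_*$.

## 7. Fast Particle Example

Let $G_n$ be the fraction of particles whose speed exceeds a given $c>0$. This observable is isotropic, so the full theorem applies at every density. Put

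$$\alpha_0=\frac{1-a_0}{1-a_*},\qquad\alpha_1=\frac{a_0}{a_*}.$$

Then $f=\alpha_0M$ for slow particles, $f=\alpha_1M$ for fast ones, and $X=\log(\alpha_0/\alpha_1)$.

By conservation of energy, a collision changes the number of fast particles by at most one. For $k=0,1$, let $B_k$ be the integral of $MM_*\,d\beta$ over collisions which raise the number of fast particles in the pair from $k$ to $k+1$. These two constants depend only on $D$ and $c$. Equation (10) becomes

$$\Theta(\xi)=4\gamma\sqrt{\alpha_0\alpha_1}\,(B_0\alpha_0+B_1\alpha_1)\left[\cosh(\xi/2)-1\right],$$

and the initial flow is

$$J=\gamma\,(B_0\alpha_0+B_1\alpha_1)(\alpha_0-\alpha_1).$$

This is a law of mass action, in which the density enters only through the equation of state. The linear Onsager coefficient is $\gamma(B_0+B_1)$. As $a_0$ approaches 0 or 1 the force diverges, and so does the flow predicted by the linear law, while the true flow remains bounded.

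## 8. Discussion

We have derived a nonlinear Onsager principle from the deterministic motion of hard spheres at fixed density. The initial rate of change of the dynamical free energy was shown to exist at every density below close packing. It equals the derivative of an equilibrium free energy with respect to the shape of the hard core. For isotropic observables, or in an isotropic phase, this derivative is fixed by the pressure, and one explicit dissipation potential governs both the flow and its large fluctuations.

For anisotropic observables in a phase with broken rotational symmetry, $\mathcal K$ might contain more than one measure. The formula (9), the bound (6) and the inclusion (8) remain valid in that case, but we have not shown that the flow is unique.

As in [2], the results concern the initial flow. We do not assert that the macroscopic maps form a semigroup, or that the dynamical free energy has a limit at each fixed positive time. At fixed density, collisions create correlations which $G_n$ does not record, and these are expected to alter the flow at later times. The matrix $L(a_*)$ is accordingly an instantaneous coefficient, and it need not equal the long-time transport coefficients of the fluid.
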